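\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, mathrsfs, enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remk*}{Remark}

\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\0}{\varnothing}
\newcommand{\defeq}{\coloneqq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}[1]{\mathscr{#1}}

\title{Fractional DP-colorings of Degenerate Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Bernshteyn, Kostochka, and Zhu proved that $\chi^\ast_{DP}(G) \leq (1+o(1))d/\ln d$ whenever $G$ has an acyclic orientation of maximum out-degree at most $d$ in which no directed path of even length joins the ends of an edge. This class contains every $d$-degenerate bipartite graph, and the bound is sharp. We give a short, self-contained proof that yields the explicit estimate $\chi^\ast_{DP}(G) \leq r + e^{d/r}$ for every $r > 0$. Instead of a correlation inequality, it uses a deterministic comparison between two runs of the greedy algorithm. The only other tools are one application of Jensen's inequality and one of Chebyshev's.
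\end{abstract}

\maketitle

\section{Introduction}

\noindent Graphs and digraphs in this note are finite and simple. In a digraph, $uv$ denotes the edge directed from $u$ to $v$.

Dvo\v r\'ak and Postle~\cite{DP18} defined \emph{DP-coloring} as an extension of list coloring in which each edge has its own rule for deciding which colors conflict. Its fractional version is due to Bernshteyn, Kostochka, and Zhu~\cite{BKZ20}. We begin by recalling the definitions.

\begin{defn}
A \emph{$k$-fold cover} of a graph $G$ is a pair $\Cov{H} = (L,H)$, where $H$ is a graph whose vertex set is partitioned into $k$-element cliques $L(u)$, $u \in V(G)$, such that for all $u \neq v$:
\begin{enumerate}[label=(C\arabic*)]
\item if $uv \notin E(G)$, then $H$ has no edges between $L(u)$ and $L(v)$;
\item\label{item:matching} if $uv \in E(G)$, then the edges between $L(u)$ and $L(v)$ form a matching, possibly empty.
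\end{enumerate}
The edges of $H$ with ends in different sets $L(u)$ are its \emph{cross-edges}.
\end{defn}

\begin{defn}
Given a $k$-fold cover $\Cov{H} = (L,H)$ of $G$ and $\eta \in [0,1]$, an \emph{$(\eta,\Cov{H})$-coloring} is a set $S \subseteq V(H)$ that spans no cross-edge and has at least $\eta k$ elements in each $L(u)$. Write $\vartheta_{DP}(G,k)$ for the largest $\eta$ such that every $k$-fold cover $\Cov{H}$ of $G$ has an $(\eta,\Cov{H})$-coloring. The \emph{fractional DP-chromatic number} of $G$ is
\[
\chi^\ast_{DP}(G) \defeq \inf_{k \geq 1} \vartheta_{DP}(G,k)^{-1}.
\]
\end{defn}

Our subject is the main upper bound of~\cite{BKZ20}:

\begin{theo}[{\cite[Theorem~1.10]{BKZ20}}]\label{theo:BKZ}
Let $D$ be an acyclic orientation of a graph $G$ with the following properties:
\begin{enumerate}[label=\normalfont{(D\arabic*)}]
\item\label{item:degree} every vertex has out-degree at most $d$;
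\item\label{item:parity} if $uv \in E(D)$, then every directed path from $u$ to $v$ has odd length.
\end{enumerate}
Then $\chi^\ast_{DP}(G) \leq (1+o(1))d/\ln d$, where the $o(1)$ term depends only on $d$ and tends to $0$ as $d \to \infty$.
\end{theo}

The hypotheses hold for all $d$-degenerate bipartite graphs, and also for certain graphs whose girth and chromatic number are both large. The constant $1$ cannot be lowered, even for complete bipartite graphs. For these facts, see~\cite[\S1]{BKZ20}.

Several related bounds for $d$-degenerate graphs have appeared since. For the ordinary fractional chromatic number of triangle-free graphs, Martinsson and Steiner~\cite{Mar25, MS25} proved the bound $(4+o(1))d/\ln d$. Dhawan, Nguyen, and Rathi~\cite{DNR26} extended it to $\chi^\ast_{DP}$, while Kuang, Lin, and Wang~\cite{KLW26} reduced the constant to $2.85$ in the ordinary setting. Also in the ordinary setting, the constant $1$ has been reached for $C_4$-free graphs by Allen, Dhawan, and Noel~\cite{ADN26}, and for $K_{t,t}$-free graphs with $t$ fixed in~\cite{KLW26}. None of these results implies Theorem~\ref{theo:BKZ}, and the only proof of it that we know of is the original one.

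We give a shorter proof, which establishes the following explicit statement:

\begin{theo}\label{theo:main}
If a graph $G$ has an acyclic orientation satisfying \ref{item:degree} and \ref{item:parity}, then
\[
\chi^\ast_{DP}(G) \leq r + e^{d/r} \qquad \text{for every real } r > 0.
\]
\end{theo}

For $d \geq 2$, the choice $r = d/(\ln d - 2\ln\ln d)$ gives
\[
\chi^\ast_{DP}(G) \leq \frac{d}{\ln d - 2\ln\ln d} + \frac{d}{(\ln d)^2} = (1+o(1))\frac{d}{\ln d},
\]
so Theorem~\ref{theo:main} contains Theorem~\ref{theo:BKZ}.

As in~\cite{BKZ20}, we run a greedy algorithm on a random set of colors, and the difficulty is to show that each color has a good chance of not being blocked by its out-neighbors. The original argument conditions on the outcome in a specially chosen part of the graph, proves that the relevant remaining part is bipartite, and applies the FKG inequality after reversing the variables on one side. This is followed by a second conditioning and three convexity estimates, inside an induction that keeps the sampling probabilities small. Here all of that is replaced by one observation: \emph{if the out-neighbors of a color are withheld from the algorithm, then any of them that is unblocked in this run is also unblocked in the true run}. The required estimate is then the single line~\eqref{eq:chain}. We also give each color its own sampling probability, defined by a formula that leaves no smallness condition to maintain, and we use a variance bound in place of Azuma's inequality.

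Several ingredients are borrowed. The random greedy algorithm, the recursive tuning of its probabilities, the link between parity and monotonicity, and the use of locality to obtain concentration all come from~\cite[\S4]{BKZ20}. An auxiliary process in which the earlier neighbors of a fixed vertex are never selected was used, for a different algorithm, by Martinsson and Steiner~\cite{Mar25, MS25}. Exposing a random independent set outside one neighborhood goes back to Shearer~\cite{She95} and Alon~\cite{Alo96}; for its combination with Jensen's inequality in the hard-core model, see Davies, de Joannis de Verclos, Kang, and Pirot~\cite{DJKP20}. Our contribution is the comparison in Lemma~\ref{lemma:comparison} and the short analysis that it permits.

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{theo:main} and relies on none of the cited results.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

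\subsection{Notation}

Let $D$ be the given orientation of $G$, let $n \defeq |V(G)|$, and fix $r > 0$ and a $k$-fold cover $\Cov{H} = (L,H)$. Form a digraph $F$ on $V(H)$ by directing the cross-edges from $L(u)$ to $L(v)$ whenever $uv \in E(D)$. Every directed walk in $F$ projects to a directed walk of the same length in $D$, and the latter is a path since $D$ is acyclic. Hence $F$ is acyclic and satisfies \ref{item:parity}. By \ref{item:matching}, it also satisfies \ref{item:degree}.

We write $N^+(x)$ for the out-neighborhood of $x$ in $F$, and $R^+[x]$ for the set of vertices reachable from $x$ in $F$, including $x$. Fix an ordering of $V(F)$ in which each vertex comes after all its out-neighbors.

\subsection{The greedy algorithm}

Given $T \subseteq V(F)$, scan the vertices in order, and select a vertex if it lies in $T$ and none of its out-neighbors has been selected. Call a vertex \emph{available}, whether or not it is in $T$, if none of its out-neighbors is selected. By recursion along the ordering, the set $A(T)$ of available vertices is the \emph{unique} set $A \subseteq V(F)$ such that
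\begin{equation}\label{eq:rule}
x \in A \quad\Longleftrightarrow\quad N^+(x) \cap T \cap A = \0 \qquad \text{for all } x \in V(F).
\end{equation}
The set of selected vertices, $T \cap A(T)$, spans no cross-edge. Whether $x \in A(T)$ depends only on which vertices of $R^+[x] \setminus \{x\}$ lie in $T$.

\subsection{A comparison lemma}

\begin{lemma}\label{lemma:comparison}
Let $x \in V(F)$ and $T \subseteq V(F)$. Set $N \defeq N^+(x)$, $A \defeq A(T)$, and $A' \defeq A(T \setminus N)$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item\label{item:same} If $N \cap T \cap A' = \0$, then $x \in A$.
\item\label{item:monotone} $N \cap A' \subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:same} The assumption gives $(T \setminus N) \cap A' = T \cap A'$, so $A'$ satisfies~\eqref{eq:rule} for $T$ as well as for $T \setminus N$. By uniqueness, $A' = A$. Thus $N \cap T \cap A = \0$, that is, $x \in A$.

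\ref{item:monotone} Call a vertex \emph{odd} if it is the end of a directed path of odd length starting at $x$. All vertices of $N$ are odd, so it suffices to show that $A' \setminus A$ has no odd vertex. Suppose otherwise, and let $y$ be the earliest one. Since $y \notin A$, it has an out-neighbor $z \in T \cap A$. There is a directed path of even length from $x$ to $z$, so $z \notin N$ by \ref{item:parity}. Thus $z \in T \setminus N$, and $y \in A'$ forces $z \notin A'$. Therefore $z$ has an out-neighbor $w \in (T \setminus N) \cap A'$, and $z \in A$ forces $w \notin A$. Now $w$ is an odd vertex of $A' \setminus A$ that precedes $y$, a contradiction.
\end{proof}

\subsection{Probability bounds}

Let $T$ be a random set that contains each vertex $x$ independently with probability $p(x)$, where the numbers $p(x) \in (0,1)$ are defined in order by
\[
a(x) \defeq \Pr[x \in A(T)], \qquad p(x) \defeq \frac{1}{1 + r\,a(x)}.
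\]
This is well defined: $a(x)$ depends only on the values $p(y)$ for $y$ preceding $x$, and $a(x) > 0$ because $T$ misses $N^+(x)$ with positive probability. Since $1 + s \leq e^s$, every vertex $y$ satisfies
\begin{equation}\label{eq:cost}
(1-p(y))^{a(y)} = \left(1 + \frac{1}{r\,a(y)}\right)^{-a(y)} \geq e^{-1/r}.
\end{equation}
Set $S \defeq T \cap A(T)$ and $\eta \defeq (r + e^{d/r})^{-1}$.

\begin{lemma}\label{lemma:marginal}
For every $x \in V(F)$, we have $\Pr[x \in S] \geq \eta$.
\end{lemma}

\begin{proof}
Define $N$, $A$, and $A'$ as in Lemma~\ref{lemma:comparison}. The set $A'$ is determined by $T \setminus N$, which is independent of $T \cap N$. Hence, conditionally on $T \setminus N$, the event $N \cap T \cap A' = \0$ has probability $\prod_{y \in N \cap A'}(1-p(y))$. It follows that
\begin{equation}\label{eq:chain}
a(x) \,\geq\, \E \prod_{y \in N \cap A'} (1-p(y)) \,\geq\, \E \prod_{y \in N \cap A} (1-p(y)) \,\geq\, \prod_{y \in N} (1-p(y))^{a(y)} \,\geq\, e^{-d/r}.
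\end{equation}
The four steps use, in turn, Lemma~\ref{lemma:comparison}\ref{item:same}, Lemma~\ref{lemma:comparison}\ref{item:monotone}, Jensen's inequality $\E Z \geq \exp(\E \ln Z)$, and \eqref{eq:cost} together with $|N| \leq d$. Finally, the events $x \in T$ and $x \in A$ are independent, so
\[
\Pr[x \in S] = p(x)\,a(x) = \frac{1}{r + 1/a(x)} \geq \eta. \qedhere
\]
\end{proof}

\subsection{The second moment and the end of the proof}

The event $x \in S$ is determined by $T \cap R^+[x]$. So the events $x \in S$ and $x' \in S$ are independent unless $R^+[x]$ meets $R^+[x']$, in which case $x'$ is within distance $2n$ of $x$ in the graph of cross-edges. That graph has maximum degree at most $n-1$, so each $x$ has at most $\sum_{i=0}^{2n} (n-1)^i \leq n^{2n}$ such vertices $x'$. Consequently, for each $u \in V(G)$, the random variable $|S \cap L(u)|$ has variance at most $n^{2n}k$. By Lemma~\ref{lemma:marginal}, its mean is at least $\eta k$.

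Let $0 < \delta < \eta$. Chebyshev's inequality and the union bound give
\[
\Pr\big[\,|S \cap L(u)| < (\eta - \delta)k \text{ for some } u \in V(G)\,\big] \leq \frac{n^{2n+1}}{\delta^2 k}.
\]
If $k > n^{2n+1}/\delta^2$, then some outcome of $S$ is therefore an $(\eta-\delta, \Cov{H})$-coloring. This threshold does not depend on $\Cov{H}$, so $\vartheta_{DP}(G,k) \geq \eta - \delta$ for all such $k$. Letting $\delta \to 0$, we obtain $\chi^\ast_{DP}(G) \leq \eta^{-1} = r + e^{d/r}$. \qed

\begin{remk*}
Condition \ref{item:parity} enters only through Lemma~\ref{lemma:comparison}\ref{item:monotone}, where it cannot be weakened to the absence of triangles. Indeed, let $F$ consist of a directed path $x \to y \to z \to w \to y'$ and the edge $xy'$, and take $T = V(F)$. Then $y \in A' \setminus A$.
\end{remk*}

\begin{thebibliography}{DJKP20}

\bibitem[ADN26]{ADN26}
\textsc{P.~Allen, A.~Dhawan, and J.\,A.~Noel}. \emph{Sharp bounds for the fractional chromatic number of high-girth $d$-degenerate graphs}, arXiv:2607.26271 (2026).

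\bibitem[Alo96]{Alo96}
\textsc{N.~Alon}. \emph{Independence numbers of locally sparse graphs and a Ramsey type problem}, Random Structures Algorithms \textbf{9} (1996), 271--278.

\bibitem[BKZ20]{BKZ20}
\textsc{A.~Bernshteyn, A.~Kostochka, and X.~Zhu}. \emph{Fractional DP-colorings of sparse graphs}, J.~Graph Theory \textbf{93} (2020), 203--221; arXiv:1801.07307.

\bibitem[DJKP20]{DJKP20}
\textsc{E.~Davies, R.~de~Joannis de~Verclos, R.\,J.~Kang, and F.~Pirot}. \emph{Coloring triangle-free graphs with local list sizes}, Random Structures Algorithms \textbf{57} (2020), 730--744; arXiv:1812.01534.

\bibitem[DNR26]{DNR26}
\textsc{A.~Dhawan, H.~Nguyen, and R.\,A.~Rathi}. \emph{Fractional DP-colorings of $d$-degenerate locally sparse graphs}, arXiv:2609.10978 (2026).

\bibitem[DP18]{DP18}
\textsc{Z.~Dvo\v r\'ak and L.~Postle}. \emph{Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths $4$ to $8$}, J.~Combin. Theory Ser.~B \textbf{129} (2018), 38--54.

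\bibitem[KLW26]{KLW26}
\textsc{P.~Kuang, J.~Lin, and Y.~Wang}. \emph{Dense induced bipartite subgraphs under local sparsity}, arXiv:2611.26277 (2026).

\bibitem[Mar25]{Mar25}
\textsc{A.~Martinsson}. \emph{Triangle-free $d$-degenerate graphs have small fractional chromatic number}, arXiv:2501.18238 (2025).

\bibitem[MS25]{MS25}
\textsc{A.~Martinsson and R.~Steiner}. \emph{Random independent sets in triangle-free graphs}, Forum Math. Sigma \textbf{13} (2025), e156.

\bibitem[She95]{She95}
\textsc{J.\,B.~Shearer}. \emph{On the independence number of sparse graphs}, Random Structures Algorithms \textbf{7} (1995), 269--271.

\end{thebibliography}

\end{document}
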